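\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]
\newcommand{\T}{^{\rm T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Wv}{\widehat{\Theta}_v}
\newcommand{\Wc}{\widehat{\Theta}_c}
\newcommand{\hx}{\widehat{x}}
\newcommand{\ox}{\overline{x}}
\newcommand{\hu}{\widehat{u}_0}

\begin{document}

\title{A Cascade Proof for Reinforcement Learning-based Disturbance Rejection Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short stability proof for the reinforcement learning (RL) based disturbance rejection controller of Ran, Li, and Xie. The closed loop is treated as a cascade. The actor and critic weights are bounded first, without reference to the plant. The extended state observer (ESO) is then compared with a slowly varying target, so that the control is never differentiated. One completion of squares bounds the state. Both conclusions of the original theorem are obtained, with explicit bounds. The original statement omits side conditions on which its proof depends. These are supplied here, and counterexamples show that the statement is false without them.
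\end{abstract}

\section{Introduction}

Reinforcement learning (RL) controllers approximate the solution of a Hamilton-Jacobi-Bellman (HJB) equation while the plant is running. The actor-critic design of \cite{VL} needs a persistently exciting trajectory. In \cite{KWD,KRD}, the Bellman error (BE) is also evaluated off the trajectory by means of a model, and the excitation requirement is moved to these extra points. In these works, stability comes from one Lyapunov function for the state and the weights together.

Active disturbance rejection control \cite{Han} estimates a lumped uncertainty with an extended state observer (ESO) and cancels it. If the control coefficient is uncertain, the cancellation closes a fast loop around the observer. A small-gain condition for this loop was given in \cite{FK}, and the exact condition for a constant mismatch in \cite{CHZ}.

Ran, Li, and Xie \cite{RLX} combined the two methods. Their Theorem 1 asserts that the ESO converges as its gain grows, and that the state and the weight errors are uniformly ultimately bounded. Their proof argues by contradiction on nested product sets. It differentiates the saturated control and obtains an observer Lyapunov function from the circle criterion and the Kalman-Yakubovich-Popov (KYP) lemma. It then shows that the saturations become inactive, expands the BE through the HJB equation, and estimates a joint Lyapunov function. We know of no later simplification. The event-triggered variant in \cite{Bai} takes boundedness of the weights as a hypothesis.

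This paper makes two contributions.
\begin{enumerate}
\item \emph{A shorter proof.} The update laws see the plant only through a saturated signal, so the weights can be bounded before anything is known about the observer. The uncertainty estimate is compared with its quasi-steady value, which does not involve the observer state. The proof thus runs in one direction: weights, observer, state. It needs no joint Lyapunov function, no derivative of the control, no KYP lemma, and no argument that the saturations switch off.
\item \emph{A complete statement.} Read literally, \cite[Theorem 1]{RLX} is false, even with the gain inequalities imposed inside its proof (Example 2). That proof uses three facts that do not follow from its assumptions: a small-gain inequality, damping from a forgetting factor that may be switched off, and confinement of the state to the design region. Assumptions A5 to A7 deal with these. The plant, the controller, and the conclusions are not weakened. Corollary 1 covers the cases in which the Lyapunov estimate of \cite{RLX} does yield an invariant level set.
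\end{enumerate}

The tools are known. The weight function and the cancellation of its cubic terms come from \cite{KWD,KRD} and are also used in \cite{RLX}. Subtracting a quasi-steady state is standard in singular perturbation theory \cite[Ch.~11]{Khalil}, and observer targets that do not depend on the applied input are discussed in \cite[Remark 3]{WK}. Exponential weighting goes back to Sandberg and Zames; see \cite{DV}. Completing the square in the HJB equation is classical.

Section II describes the plant. Section III recalls the controller and proves the theorem. Section IV contains examples, and Section V concludes.

\emph{Notations:} $\|\cdot\|$ is the Euclidean or induced norm, $e_i$ is the $i$th unit vector, and a subscript $x$ denotes a Jacobian. The letter $C$ stands for positive constants that do not depend on time or on the observer parameter $\ve$. Differential relations hold almost everywhere.

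\section{Problem Formulation}

The plant of \cite{RLX} is
\begin{equation}\label{plant}
\begin{aligned}
\dot z&=f_z(x,z,\omega),\qquad y=x_1,\\
\dot x&=Ax+B[f(x,z,\omega)+g(x,z,\omega)u],
\end{aligned}
\end{equation}
with $x\in\mathbb{R}^n$, $z\in\mathbb{R}^p$, scalar $u$ and $\omega$, $Ax=[x_2,\ldots,x_n,0]\T$, and $B=e_n$. Here $f=f_0(x)+\Delta f$ and $g=g_0(x)+\Delta g$. All these functions are continuously differentiable. The known parts $f_0$ and $g_0$ are bounded, and $g_0$ has no zero.

\emph{Assumption A1:} Both $\omega$ and $\dot\omega$ are bounded.

\emph{Assumption A2:} The $z$-subsystem is bounded-input-bounded-state stable with respect to $(x,\omega)$.

Fix a compact design region $\X$ containing the origin, and a compact set $\X_0$ of initial states in its interior. By A1 and A2, there is a compact set $\Xi=\X\times\mathcal{Z}\times\mathcal{W}$ that contains $(x,z,\omega)$ for as long as $x$ has stayed in $\X$.

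The total uncertainty is $x_{n+1}=\Delta f+\Delta g\,u$. The controller should cancel it and learn the policy that minimizes $\int_0^\infty(Q(x)+Ru_0^2)\,{\rm d}t$ for the nominal plant. Here $R>0$, and $Q$ is continuous and positive definite. As in \cite{RLX}, the value function $V^*\ge0$ is continuously differentiable, $V^*(0)=0$, and
\begin{equation}\label{hjb}
\begin{gathered}
V_x^*[Ax+B(f_0+g_0u_0^*)]+Q+R(u_0^*)^2=0,\\
V_x^*Bg_0=-2Ru_0^*.
\end{gathered}
\end{equation}

\section{ESO-based Learning and Disturbance Rejection as a Cascade}

\subsection{Control Design}

The controller is that of \cite{RLX}. For $0<\ve<1$ and $\hx=[\hx_1,\ldots,\hx_n]\T$, the ESO is
\begin{equation}\label{eso}
\begin{aligned}
\dot{\hx}_i&=\hx_{i+1}+l_i\ve^{-i}(y-\hx_1),\quad 1\le i<n,\\
\dot{\hx}_n&=\hx_{n+1}+l_n\ve^{-n}(y-\hx_1)+f_0(\hx)+g_0(\hx)u,\\
\dot{\hx}_{n+1}&=l_{n+1}\ve^{-n-1}(y-\hx_1).
\end{aligned}
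\end{equation}
Its initial state lies in a fixed bounded set. The gain $L=[l_1,\ldots,l_{n+1}]\T$ makes $E=\sum_{i=1}^ne_ie_{i+1}\T-Le_1\T$ Hurwitz.

The outputs are saturated: $\ox_i=M_is(\hx_i/M_i)$ for $1\le i\le n+1$. We use only that $s$ is $1$-Lipschitz, is the identity on $[-1,1]$, and satisfies $|s|\le1+\ve/2$. Fix a compact box $\mathcal{B}$ with $\prod_{i\le n}[-M_i,M_i]$ in its interior. For small $\ve$, the vector $\ox=[\ox_1,\ldots,\ox_n]\T$ always lies in $\mathcal{B}$.

Write $V^*=\Theta\T\phi+\kappa$, where $\Theta$ is the ideal weight and $\|\kappa_x\|\le\overline\kappa$ on $\X$. As in the proof in \cite{RLX}, $\phi_x$ is locally Lipschitz. For critic and actor weights $\Wv$ and $\Wc$, define at a point $\xi$
\begin{align*}
G(\xi)&=R^{-1}g_0^2\,\phi_xBB\T\phi_x\T,\\
\hu(\xi,\Wc)&=-\tfrac12R^{-1}g_0B\T\phi_x\T\Wc,\\
\mu(\xi,\Wc)&=\phi_x(A\xi+Bf_0)-\tfrac12G\Wc,\\
\delta(\xi,\Wv,\Wc)&=\mu\T\Wv+Q+\tfrac14\Wc\T G\Wc.
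\end{align*}
The last function is the BE. It is evaluated at $x^0=\ox$ and at fixed points $x^1,\ldots,x^N$. Denote the values at $x^i$ by $G_i,\mu_i,\delta_i$. Put $w_0=\lambda_{v1}$, $w_i=\lambda_{v2}/N$ for $i\ge1$, and
\[
\rho_i=1+\gamma\mu_i\T\Gamma\mu_i,\qquad
H(\vartheta)=\sum_{i=0}^Nw_i\frac{\mu_i\T\vartheta}{4\rho_i}G_i .
\]
With positive gains, the update laws and the control are
\begin{align}
\dot{\widehat\Theta}_v&=-\Gamma\textstyle\sum_{i=0}^Nw_i\mu_i\delta_i/\rho_i,\label{critic}\\
\dot\Gamma&=\sigma(t)\big(\beta\Gamma-\lambda_{v1}\Gamma\mu_0\mu_0\T\Gamma/\rho_0^2\big),\label{gam}\\
\dot{\widehat\Theta}_c&=-\lambda_{c1}(\Wc-\Wv)-\lambda_{c2}\Wc+H(\Wv)\Wc,\label{actor}\\
u&=\hu(\ox,\Wc)-\ox_{n+1}/g_0(\ox).\label{ctrl}
\end{align}
The cutoff $\sigma$ is the indicator of $\{\|\Gamma\|\le\varsigma_1\}$. Solutions are understood in the sense of Filippov, so $\sigma(t)\in[0,1]$. As in \cite{RLX}, we work with $\ve$-independent bounds
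\begin{equation}\label{gb}
0<\varsigma_0I\le\Gamma(t)\le\varsigma_1I.
\end{equation}

\emph{Remark 1:} If $0<\Gamma(0)\le\varsigma_1I$, the cutoff enforces the upper bound. The lower bound is automatic when $4\gamma\beta\ge\lambda_{v1}$. Indeed, $\Gamma\mu_0\mu_0\T\Gamma\le(\mu_0\T\Gamma\mu_0)\Gamma\le\rho_0^2\Gamma/(4\gamma)$, so that $\dot\Gamma\ge0$. \IEEEQED

\subsection{Stability Analysis}

The next two assumptions are those of \cite{RLX}, the first in a slightly weaker form.

\emph{Assumption A3:} $k_g\triangleq\max_\Xi|\Delta g(x,z,\omega)/g_0(x)|<1$.

\emph{Assumption A4:} There is $c>0$, independent of $\ve$, such that $\frac1N\sum_{i=1}^N\mu_i\mu_i\T/\rho_i\ge cI$ at all times.

Denote the weight errors by $v=\Wv-\Theta$ and $a=\Wc-\Theta$, and let
\[
U=\tfrac12v\T\Gamma^{-1}v+\tfrac12\|a\|^2,\qquad U(0)\le U_0 .
\]
Let $\Delta(\xi)=\delta(\xi,\Theta,\Theta)$. By (\ref{hjb}), it vanishes wherever $\kappa_x$ does. Fix a constant $\beta_0$ with $0\le\beta_0\le\beta\sigma(t)$. The value $0$ is always allowed, and $\beta$ is allowed if the cutoff never acts. Define
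\begin{align*}
\chi&=\frac{\lambda_{v1}\max_{\mathcal{B}}\|G\|+\lambda_{v2}\max_{i\ge1}\|G_i\|}{8\sqrt{\gamma\varsigma_0}},\\
b_v&=\frac{\lambda_{v1}\max_{\mathcal{B}}|\Delta|+\lambda_{v2}\max_{i\ge1}|\Delta(x^i)|}{2\sqrt{\gamma\varsigma_0}},\\
b_c&=\lambda_{c2}\|\Theta\|+\chi\|\Theta\|^2,\\
k_v&=\lambda_{v2}c+\beta_0/(2\varsigma_1)-\tfrac12(\lambda_{c1}+\chi\|\Theta\|),\\
k_c&=\tfrac12\lambda_{c1}+\lambda_{c2}-\tfrac32\chi\|\Theta\|.
\end{align*}
The three side conditions can now be stated.

\emph{Assumption A5:} $k_g\|F\|_\infty<1$, where
\[
F(\zeta)=l_{n+1}/(\zeta^{n+1}+l_1\zeta^n+\cdots+l_{n+1})
\]
and $\|\cdot\|_\infty$ is the maximum modulus on the imaginary axis.

\emph{Assumption A6:} $k_v>0$ and $k_c>0$.

Under A6, put $k=\min\{\varsigma_0k_v,k_c\}$, $\overline G=\max_\X\|G\|$, and
\begin{gather*}
U_\infty=\frac1{2k}\Big(\frac{b_v^2}{k_v}+\frac{b_c^2}{k_c}\Big),\qquad
q=\overline GU_\infty+\frac{\overline\kappa^2}{2R}\max_\X g_0^2,\\
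V_0=\max_{\X_0}V^*,\qquad V_\infty=\max_{x\in\X,\ Q(x)\le q}V^*(x).
\end{gather*}

\emph{Assumption A7:} The design region leaves room for the learning transient:
\[
\max\{V_0,V_\infty\}+\overline GU_0/k<\min_{\partial\X}V^*.
\]

\emph{Remark 2:} In \cite{RLX}, A5 is deduced from A3. This is valid if $E$ has real eigenvalues, since then $\|F\|_\infty=1$, but not in general. The proof in \cite{RLX} also imposes
\begin{equation}\label{old}
\beta>\varsigma_1(\chi\|\Theta\|+\lambda_{c1}),\ \
\lambda_{v2}>\frac{5\lambda_{v1}}{4c\gamma\varsigma_0},\ \
\lambda_{c1}>3\chi\|\Theta\|,
\end{equation}
with $\chi$ computed over $\X$, and differentiates $\Gamma$ as if $\sigma\equiv1$. For $\beta_0=\beta$, the first and third inequalities already give A6. Finally, A7 quantifies the smallness of the residual terms and the separation of $\X_0$ from $\partial\X$, both of which that proof uses. \IEEEQED

It remains to fix the saturation levels. By A3, $g\ne0$ on $\Xi$. Define, at the true state,
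\begin{equation}\label{d}
d=\frac{g_0}{g}\big[\Delta f+\Delta g\,\hu(x,\Wc)\big],\quad
u^\circ=\hu(x,\Wc)-\frac d{g_0}.
\end{equation}
Substitution gives
\begin{equation}\label{ideal}
d=\Delta f+\Delta g\,u^\circ,\qquad f+gu^\circ=f_0+g_0\hu(x,\Wc).
\end{equation}
Thus $u^\circ$ cancels the uncertainty exactly, and $d$ is the uncertainty it cancels. With $\overline U=\max\{U_0,U_\infty\}$, we choose
\begin{equation}\label{sat}
M_i\ge\max_\X|x_i|\ \ (i\le n),\qquad
M_{n+1}\ge\max_{\Xi,\ \|a\|^2\le2\overline U}|d|.
\end{equation}
This is the design rule of \cite{RLX} that steady-state values are not clipped. (The formula printed there lacks the factor $g_0$.)

\emph{Theorem 1:} Let the closed loop (\ref{plant}), (\ref{eso})--(\ref{ctrl}) satisfy A1 to A7, (\ref{gb}), and (\ref{sat}), with $x(0)\in\X_0$. For each $\nu>V_\infty$ there are $\ve^*,T_\nu>0$ such that, for $\ve\in(0,\ve^*)$, every solution exists for all $t\ge0$, keeps $x$ in $\X$, and has the following properties.
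\begin{itemize}
\item For $1\le i\le n+1$ and $t\ge\sqrt\ve$,
\[|x_i-\hx_i|\le C\ve^{n+2-i}.\]
In particular, these errors tend to zero with $\ve$, uniformly on $[T,\infty)$ for every $T>0$.
\item The state and both weight errors are uniformly ultimately bounded. More precisely, $U(t)\le U_\infty+U_0e^{-kt}$ for $t\ge0$, and $V^*(x(t))\le\nu$ for $t\ge T_\nu$.
\end{itemize}

\emph{Proof:} We treat the weights, the observer, and the state in turn.

\emph{Step 1): The weights are bounded, whatever the signal $\ox(t)\in\mathcal{B}$ is.}

Since $\mu(\xi,\Wc)=\mu(\xi,\Theta)-\frac12Ga$, the definition of $\delta$ gives
\[
\delta_i=\mu_i\T v+\tfrac14a\T G_ia+\Delta(x^i).
\]
Also $\rho_i\ge2\sqrt{\gamma\varsigma_0}\|\mu_i\|$, whence $\|H(\vartheta)\|\le\chi\|\vartheta\|$. By (\ref{critic}) and (\ref{gam}), the derivative of $\frac12v\T\Gamma^{-1}v$ is
\[
-\sum_{i=0}^Nw_i\frac{\mu_i\T v}{\rho_i}\delta_i
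+\frac{\sigma w_0}2\frac{(\mu_0\T v)^2}{\rho_0^2}
-\frac{\sigma\beta}2v\T\Gamma^{-1}v .
\]
The sum contains $-w_0(\mu_0\T v)^2/\rho_0$, which absorbs the middle term. Applying A4 to the other squares,
\begin{equation}\label{dv}
\begin{split}
\frac{\rm d}{{\rm d}t}\frac{v\T\Gamma^{-1}v}2\le{}&-\Big(\lambda_{v2}c+\frac{\beta_0}{2\varsigma_1}\Big)\|v\|^2\\
&+b_v\|v\|-a\T H(v)a .
\end{split}
\end{equation}
The actor law reads
\begin{equation}\label{da}
\dot a=-\lambda_{c1}(a-v)-\lambda_{c2}(\Theta+a)+H(\Theta+v)(\Theta+a).
\end{equation}
As $H$ is linear in its argument,
\begin{align*}
a\T\dot a\le{}&-(\lambda_{c1}+\lambda_{c2}-\chi\|\Theta\|)\|a\|^2+b_c\|a\|\\
&+(\lambda_{c1}+\chi\|\Theta\|)\|a\|\|v\|+a\T H(v)a .
\end{align*}
Add this to (\ref{dv}). The cubic terms cancel, and Young's inequality gives
\begin{align}
\dot U&\le-k_v\|v\|^2-k_c\|a\|^2+b_v\|v\|+b_c\|a\|\label{dU}\\
&\le-\tfrac12k_v\|v\|^2-\tfrac12k_c\|a\|^2+kU_\infty\le-k(U-U_\infty).\nonumber
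\end{align}
Hence, as long as the solution exists,
\begin{equation}\label{env}
\tfrac12\|a\|^2\le U\le\min\{\overline U,\ U_\infty+U_0e^{-kt}\}.
\end{equation}
By (\ref{actor}) and (\ref{ctrl}), also $|u|+\|\dot a\|\le C$.

\emph{Step 2): The observer converges while $x$ is in $\X$.}

Let $[0,t_*)$ be the maximal interval on which the solution exists and $x$ is interior to $\X$. No constant below depends on $t_*$. On this interval, $(x,z,\omega,\Wc)$ stays in a fixed compact set and has bounded derivative. Since $d$ is a locally Lipschitz function of these variables, $|\dot d|\le C$. Put
\[
\eta_i=\frac{x_i-\hx_i}{\ve^{n+1-i}}\ \ (i\le n),\qquad\eta_{n+1}=d-\hx_{n+1}.
\]
In the fast time $\tau=t/\ve$, (\ref{plant}), (\ref{eso}), and (\ref{ideal}) give
\begin{equation}\label{eta}
{\rm d}\eta/{\rm d}\tau=E\eta+e_nr+\ve\dot d\,e_{n+1},
\end{equation}
where
\[
r=\Delta g\,(u-u^\circ)+f_0(x)-f_0(\hx)+[g_0(x)-g_0(\hx)]u .
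\]
The saturations are $1$-Lipschitz, and by (\ref{sat}) they fix $x$ and $d$. Therefore $\|\ox-x\|\le\|\hx-x\|\le\ve\|\eta\|$ and $|d-\ox_{n+1}|\le|\eta_{n+1}|$. Since $\hu$ and $1/g_0$ are Lipschitz on $\mathcal{B}$, comparison of (\ref{ctrl}) with (\ref{d}) yields
\begin{equation}\label{uu}
|u-u^\circ|\le|\eta_{n+1}|/|g_0(x)|+C\ve\|\eta\|.
\end{equation}
The functions $f_0$ and $g_0$ are bounded and locally Lipschitz, so their increments from $x\in\X$ to any $\hx$ are at most $C\|x-\hx\|$. Thus, even during peaking,
\begin{equation}\label{r}
|r|\le k_g|\eta_{n+1}|+C\ve\|\eta\|.
\end{equation}

By A5 and continuity, choose $\alpha>0$ such that $E+\alpha I$ is Hurwitz and $F_\alpha=\|F(\cdot-\alpha)\|_\infty$ satisfies $k_gF_\alpha<1$. Fix $\tau<t_*/\ve$, and write
\[
[h]^2=\int_0^\tau e^{-2\alpha(\tau-\theta)}\|h(\theta)\|^2{\rm d}\theta,\quad
J=e^{-\alpha\tau}\|\eta(0)\|+\ve .
\]
Split $\eta=\eta^0+\eta^r$, where $\eta^r$ is the response of (\ref{eta}) to $r$ alone, from zero initial state. Then
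\begin{gather*}
\|\eta^0(\tau)\|+[\eta^0]\le CJ,\qquad
\|\eta^r(\tau)\|+[\eta^r]\le C[r],\\
[\eta^r_{n+1}]\le F_\alpha[r].
\end{gather*}
The first two bounds follow from variation of constants and the Cauchy-Schwarz and Young convolution inequalities, because $e^{(E+\alpha I)\theta}$ decays exponentially. The third is Plancherel's identity applied to $e^{\alpha\theta}r(\theta)$, extended by zero outside $[0,\tau]$, because $e_{n+1}\T(\zeta I-E)^{-1}e_n=-F(\zeta)$.

Inserting these bounds into (\ref{r}) gives
\[
[r]\le(k_gF_\alpha+C\ve)[r]+CJ.
\]
For small $\ve$ we get $[r]\le CJ$, and so $\|\eta(\tau)\|\le CJ$. As $\|\eta(0)\|\le C\ve^{-n}$, this says $\|\eta\|\le C(\ve^{-n}e^{-\alpha t/\ve}+\ve)$. With (\ref{uu}),
\begin{equation}\label{small}
\|\eta\|+|u-u^\circ|\le C\ve,\qquad\sqrt\ve\le t<t_* .
\end{equation}
Since $x_{n+1}-\hx_{n+1}=\eta_{n+1}+\Delta g\,(u-u^\circ)$, the first assertion holds up to time $t_*$.

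\emph{Step 3): The state stays in $\X$ and is ultimately bounded.}

Evaluate $\hu$ at $x$. By (\ref{ideal}) and (\ref{hjb}),
\begin{equation}\label{dV}
\dot V^*=-Q-R\hu^2+R(\hu-u_0^*)^2+V_x^*Bg\,(u-u^\circ).
\end{equation}
Here $\hu-u_0^*=-g_0(a\T\phi_x-\kappa_x)B/(2R)$, so (\ref{env}) gives
\[
R(\hu-u_0^*)^2\le\tfrac12\overline G\|a\|^2+\frac{g_0^2\overline\kappa^2}{2R}\le q+\overline GU_0e^{-kt}.
\]
Decreasing $\nu>V_\infty$ if necessary, assume that A7 holds with $\nu$ in place of $V_\infty$. By compactness, there is $\varpi>0$ with $Q\ge q+2\varpi$ on $\{x\in\X:V^*\ge\nu\}$. For small $\ve$ and $\sqrt\ve\le t<t_*$, (\ref{small}) then shows that
\begin{equation}\label{dec}
\dot V^*\le-\varpi+\overline GU_0e^{-kt}\quad\text{whenever }V^*\ge\nu .
\end{equation}
Before time $\sqrt\ve$ we have $\dot V^*\le C$. Integrating (\ref{dec}) over each excursion above $\nu$ therefore gives, on $[0,t_*)$,
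\[
V^*\le\max\{V_0+C\sqrt\ve,\nu\}+\overline GU_0/k<\min_{\partial\X}V^*
\]
for small $\ve$. So $x$ stays in a compact subset of the interior of $\X$. All other variables are bounded by A2, (\ref{gb}), and Steps 1) and 2). Hence $t_*=\infty$.

Finally, take $t_1\ge1$ with $\overline GU_0e^{-kt_1}\le\varpi/2$. By (\ref{dec}), $V^*\le\nu$ from time $T_\nu=t_1+2\max_\X V^*/\varpi$ on. \IEEEQED

The argument of \cite{RLX} calls for an invariant level set of $\mathcal{V}=V^*+U$ on which $x\in\X$. That hypothesis may replace A6 and A7. Let
\begin{align*}
D={}&Q(x)+k_v\|v\|^2+k_c\|a\|^2-b_v\|v\|-b_c\|a\|\\
&-2R|u_0^*(x)|\,|\hu(x,\Theta+a)-u_0^*(x)|,
\end{align*}
with the constants computed over $\X$ instead of $\mathcal{B}$. For $\beta_0=\beta$, the function $-D$ is termwise no larger than the bound for $\dot{\mathcal{V}}$ in \cite{RLX}, once the residual $|\Delta|$ there is replaced by its maximum.

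\emph{Corollary 1:} Assume A1 to A5 and (\ref{gb}), with $x(0)\in\X_0$. Suppose that there are levels $\ell_0<\ell<\min_{\partial\X}V^*$ such that $\mathcal{V}(0)<\ell$, and $D>0$ whenever $x\in\X$, $\Gamma$ satisfies (\ref{gb}), and $\ell_0\le\mathcal{V}\le\ell$. Let (\ref{sat}) hold with $\overline U=\ell$. Then, for small $\ve$, the first assertion of Theorem 1 holds, and $\mathcal{V}\le\ell_0$ after a time independent of $\ve$.

\emph{Proof:} Until $\mathcal{V}$ reaches $\ell$, the state is in $\X$ and $U\le\ell$. Hence $\dot{\mathcal{V}}\le C$, and Step 2) applies. For $t\ge\sqrt\ve$ it gives $\ox=x+O(\ve)$, so $G(\ox)$ and $\Delta(\ox)$ differ from their values at $x$ by $o(1)$ as $\ve\to0$. Adding (\ref{dU}) and (\ref{dV}) yields $\dot{\mathcal{V}}\le-D+o(1)$. By compactness, $D$ has a positive minimum on $\{\ell_0\le\mathcal{V}\le\ell\}$. Thus $\mathcal{V}$ gains at most $C\sqrt\ve$ initially, and afterwards decreases at a fixed rate while above $\ell_0$. In particular, it never reaches $\ell$. \IEEEQED

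\emph{Remark 3:} With $\beta_0=0$, A6 bounds $\lambda_{c1}$ from above, whereas \cite{RLX} favors a large $\lambda_{c1}$. That regime is covered, for initial weights near $\Theta$, by changing only the end of Step 1). Put $k_1=\lambda_{v2}c\varsigma_0/2$, take $\varrho>0$ with $2\varsigma_1\chi\varrho\le k_1$, and let
\[
m=\max\{2(\varsigma_1v\T\Gamma^{-1}v)^{1/2},\ \|a\|\}\ge2\|v\|.
\]
Suppose $0<m\le\varrho$. According to which entry is maximal, (\ref{dv}) or (\ref{da}) gives
\begin{align*}
\dot m&\le-k_1(m-b_1),&b_1&=2\varsigma_1b_v/k_1,\\
\dot m&\le-\tfrac{\lambda_{c1}}2(m-b_2),&b_2&=\tfrac2{\lambda_{c1}}\big[\lambda_{c2}\|\Theta\|+\chi(\|\Theta\|+\varrho)^2\big].
\end{align*}
Let $b=\max\{b_1,b_2\}$ and $k_2=\min\{k_1,\lambda_{c1}/2\}$. If $m(0)$ and $b$ are less than $\varrho$, then $m\le b+\max\{m(0)-b,0\}e^{-k_2t}$. Theorem 1 then holds without A6, with $(m^2/2,m(0)^2,b^2,2k_2)$ in place of $(U,U_0,U_\infty,k)$. For an exact basis, $b=O(1/\lambda_{c1})$, so the ultimate bounds tend to zero as $\lambda_{c1}\to\infty$ with the other constants fixed. \IEEEQED

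\section{Examples}

Example 1 shows that the assumptions can be met with arbitrary initial weights. Example 2 shows why the statement in \cite{RLX} needs side conditions. We do not claim that A5 to A7 are the weakest possible ones.

\subsection{Example 1}

Take $n=2$, $f_0=0$, $g_0=R=1$, and $Q=x_1^2+2x_2^2$. Then $V^*=2x_1^2+2x_1x_2+2x_2^2$. Use the single basis function $\phi=V^*$, so that $\Theta=1$, $\kappa=0$, and $\hu=-\Wc(x_1+2x_2)$. Let $\X=[-2,2]^2$, for which $\min_{\partial\X}V^*=6$. Choose $M_1=M_2=3$, $\mathcal{B}=[-4,4]^2$, $L=[3,3,1]\T$, and
\begin{gather*}
\gamma=\varsigma_1=\Gamma(0)=\lambda_{v1}=\lambda_{c2}=1,\\
\lambda_{v2}=\lambda_{c1}=\lambda\ge1,\qquad\beta=2\lambda .
\end{gather*}
By Remark 1, $\Gamma\equiv1$, so $\varsigma_0=1$ and $\beta_0=0$.

Use one extrapolation point, $x^1=[2,-1]\T$. There $G_1=0$ and $\mu_1=-6$ for all weights, so A4 holds identically with $c=36/37$. Moreover $b_v=0$, while $\chi$ and $b_c$ do not depend on $\lambda$. As $\lambda\to\infty$, we have $k_v,k_c\to\infty$ and $U_\infty,V_\infty\to0$. Hence, for any initial weights and any $\X_0$ with $V_0<6$, A6, A7, and (\ref{old}) hold for large $\lambda$. With $M_3$ chosen by (\ref{sat}), Theorem 1 applies to every uncertainty satisfying A1 to A3.

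\subsection{Example 2}

Keep the data of Example 1 with $\lambda$ large, $\dot z=-z$, $\omega=0$, and $M_3=3$. Unless stated otherwise, both weights start at $\Theta$. Step 1) then gives $|\Wc|<2$, and so $|u|\le28$ for small $\ve$. Each case below satisfies A1 to A4, (\ref{old}), and (\ref{sat}), with $\kappa=0$ and $\lambda_{c2}/\lambda_{c1}$ as small as desired.

\emph{Failure without A5:} Let $\Delta f=0$, $\Delta g=1/3$, and $L=[2,2,3]\T$. The matrix $E$ is Hurwitz, but the mismatch is at the boundary of the range found in \cite{CHZ}. Start from $x=\hx=0$ and $\hx_3=-1$, so that $\eta(0)=e_3$. For small $t$ we have $\|x\|+|d|\le Ct$. While $|\hx_3|\le3$, (\ref{eta}) becomes
\[
\dot\eta=\ve^{-1}E'\eta+O(1+\|\eta\|),\qquad E'=E+\tfrac13e_2e_3\T .
\]
The characteristic polynomial of $E'$ is $(\zeta+2)(\zeta^2+2)$, so $e^{E'\tau}$ is bounded for $\tau\ge0$. Gronwall's inequality gives $\eta=e^{E'\tau}e_3+O(t)$, uniformly in $\ve$. In particular,
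\[
\eta_3=\tfrac13\big(e^{-2\tau}+2\cos\sqrt2\tau+\sqrt2\sin\sqrt2\tau\big)+O(t).
\]
Thus $|\hx_3|<3$ on some $\ve$-independent interval $[0,t_0]$. There $x_3-\hx_3=\frac43\eta_3+O(\ve)$ oscillates with amplitude $4\sqrt6/9+O(t_0)$. For small $t_0$, it exceeds $1$ somewhere in $[t_0/2,t_0]$ for all small $\ve$. The ESO does not converge.

\emph{Failure without A7:} Let $h=10^{-3}$, $\Delta g=0$, and $\Delta f=\psi(x_1)$. Here $\psi\ge0$ is smooth, vanishes for $x_1\le2$, and equals $28+x_1^3$ for $x_1\ge2+h$. Start from $x_1=2-h$ and $x_2\in[1/2,3/2]$, an interior point of $\X_0=[-2+h/2,2-h/2]^2$. Since $\dot x_2\ge-28$, the state reaches $x_1=2+h$ with $x_2>0$ and $x_2^2\ge1/4-112h>1/9$. From then on $\ddot x_1\ge x_1^3$. The state escapes to infinity within two time units, however small $\ve$ is.

\emph{Failure with $\beta$ in place of $\beta_0$:} Keep the last plant. Now take $\lambda_{v2}=2\lambda_{v1}$ small, zero initial weights, $x(0)=\hx(0)=[0,1]\T$, and $\hx_3(0)=0$. Let $\X_0$ be a small neighborhood of $x(0)$. If $\beta$ could replace $\beta_0$, then A5 to A7 would all hold for large $\lambda$.

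However, $\Gamma\equiv1$, so $\beta$ does not affect the motion. By (\ref{critic}) and (\ref{actor}), both weights are $O(\lambda_{v1})$ for $t\le6$, uniformly in $\lambda$ and $\ve$. The observer is exact while $x_1\le2$, so $\dot x_2=O(\lambda_{v1})$ there. For small $\lambda_{v1}$, the state reaches $x_1=2-h$ before $t=4$ with $x_2\in[1/2,3/2]$. It then escapes as in the previous case.

\section{Conclusion}

The stability of the controller of \cite{RLX} follows from three estimates taken in order: a linear differential inequality for the weights, a small-gain estimate for the observer, and a completed square for the state. The side conditions missing from the original statement have been made explicit. Under them, both of its conclusions hold, with a convergence rate for the observer and explicit ultimate bounds.

\end{document}
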